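# A short proof that C6-priceable outcomes satisfy PJR-x for all DNS functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Brill, Forster, Lackner, Maly and Peters [1] says that a strengthened form of priceability guarantees proportional justified representation up to any project (PJR-x), simultaneously for all DNS satisfaction functions. We give a short direct proof: rescale the satisfaction function once, then count the group's money. We also verify the hypothesis for Equal Shares and sequential Phragmén, and obtain the EJR-x theorem of [1] in the same way. A three-voter example shows that the corollary stated in [1] for the maximin support method is false.

## 1. The theorem

There are $n$ voters, a finite set $P$ of projects with costs $c(p)>0$, and a budget $b>0$. Voter $i$ approves $A_i\subseteq P$, and $N_p$ is the set of voters approving $p$. Functions on projects are extended additively to sets. An *outcome* is a set $W\subseteq P$ with $c(W)\le b$. For a group $S$ of voters, write
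$$W_S=W\cap\bigcup_{i\in S}A_i .$$

A function $\mu:P\to\mathbb R_{>0}$ is *DNS* (has weakly decreasing normalized satisfaction) if
$$c(p)\le c(q)\quad\Longrightarrow\quad \mu(p)\le\mu(q)\quad\text{and}\quad\frac{\mu(p)}{c(p)}\ge\frac{\mu(q)}{c(q)} .$$
Examples are cost satisfaction, $\mu=c$, and cardinality satisfaction, $\mu\equiv1$.

A nonempty group $S$ is *$T$-cohesive* if $T\subseteq A_i$ for all $i\in S$ and $c(T)\le |S|b/n$. An outcome $W$ satisfies *$\mu$-PJR-x* if
$$\mu(W_S)+\mu(p)>\mu(T)$$
for every $T$-cohesive group $S$ and every $p\in T\setminus W$.

A *price system* for $W$ gives each voter $B/n$ units of money and specifies nonnegative payments from voters to projects such that:

- **C1.** Voters pay only for projects they approve.
- **C2.** Voters pay only for projects in $W$.
- **C3.** No voter pays more than $B/n$ in total.
- **C4.** The payments for each $w\in W$ sum to $c(w)$.
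- **C5.** For each $p\notin W$, the voters in $N_p$ together have at most $c(p)$ left.

The additional condition introduced in [1] is:

- **C6.** For each $p\notin W$ and $w\in W$, the voters in $N_p$ together pay at most $c(p)$ for $w$.

**Theorem 1** ([1, Theorem 4.5]). *If an outcome $W$ has a price system with $B>b$ that satisfies C6, then $W$ satisfies $\mu$-PJR-x for every DNS function $\mu$.*

## 2. The proof

Let $S$ be $T$-cohesive with $T\not\subseteq W$. Since $\mu$ is nondecreasing in cost, it suffices to treat a cheapest project $p\in T\setminus W$. Scale $\mu$ so that $\mu(p)=c(p)$. The two DNS inequalities, applied to $p$ and any project $w$, now say that
$$\mu(w)\ \text{ lies between }\ c(w)\ \text{ and }\ c(p).\tag{1}$$

The group $S\subseteq N_p$ starts with $|S|B/n>c(T)$ and has at most $c(p)$ left (C5). It pays only for projects $w\in W_S$ (C1, C2), and at most $\min\{c(w),c(p)\}$ for each (C4, C6). Hence
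$$c(T)<c(p)+\sum_{w\in W_S}\min\{c(w),c(p)\}.\tag{2}$$

The terms with $w\in T$ total at most $c(T\cap W)$. Cancelling them and using (1) at both ends gives
$$\mu(T\setminus W)\le c(T\setminus W)<c(p)+\sum_{w\in W_S\setminus T}\min\{c(w),c(p)\}\le\mu(p)+\mu(W_S\setminus T),$$
where the first inequality holds because every project in $T\setminus W$ costs at least $c(p)$. Adding $\mu(T\cap W)=\mu(T\cap W_S)$ yields $\mu(T)<\mu(p)+\mu(W_S)$. ∎

This is the whole proof. It uses nothing from the later sections or from the literature.

## 3. Previous work and what is new

Peters and Skowron [2] introduced priceability. They showed, by counting a group's money, that priceable committees of full size satisfy PJR. Priceability was extended to projects with costs in [3, 4]. Los, Christoff and Grossi [4] proved that sequential Phragmén satisfies PJR for cardinality satisfaction. DNS functions, condition C6 and Theorem 1 are due to Brill et al. [1]; see also the survey [5].

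The only earlier proof of Theorem 1 that I know is the original one. It argues by contradiction in five steps:

1. Bound the group's spending from below using C5.
2. Cancel the projects common to $T$ and $W$, in both a spending inequality and a satisfaction inequality.
3. Rule out a zero denominator by a separate argument, and divide the two inequalities.
4. Apply the mediant inequality to each side. This extracts a selected project with the worst satisfaction per payment and an unselected project with the best satisfaction per cost.
5. Use DNS to compare the costs of these two projects, then their satisfactions, and contradict C6.

**The new contribution is the proof in Section 2.** It keeps the money count and the cancellation from [1], and replaces steps 3–5 by observation (1). The point is to use C6 inside the count. The quantity $\min\{c(w),c(p)\}$ is then both an upper bound on what the group pays for $w$ and a lower bound on what $w$ is worth. So the comparison can be made term by term, with no quotient of sums, no mediant inequality and no degenerate case.

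Comparing purchases with one best-value unselected project is a familiar device in analyses of Equal Shares. It appears in [3], and the EJR-x proof in [1] uses the cheapest project of $T\setminus W$ for this purpose. The closest recent argument is Skowron's [6]. He bounds each voter's Equal Shares payments by a minimum of two terms, and then deduces EJR up to one project. Those arguments concern one rule and the utilities with which it is run. Theorem 1 concerns arbitrary price systems satisfying C6, which need not give EJR, and all DNS functions at once.

The remaining sections treat the consequences for voting rules. Corollary 2 and Theorem 4 are results of [1], included with short proofs. Proposition 3 is, to my knowledge, new.

## 4. Which rules the theorem covers

**Equal Shares.** The rule MES[$\mu$] of [2, 3] gives each voter $b/n$. Given the current balances $b_i$, put
$$f_q(\rho)=\sum_{i\in N_q}\min\{b_i,\rho\mu(q)\}.$$
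Each round finds the least $\rho$ for which some unselected project $w$ has $f_w(\rho)=c(w)$. It selects such a $w$ and charges each $i\in N_w$ the amount $\min\{b_i,\rho\mu(w)\}$. The rule stops when no such $\rho$ exists.

Each $f_q$ is continuous with $f_q(0)=0$, which gives two facts:

- **(a)** In a round with price $\rho$, every project $q$ not yet selected has $f_q(\rho')<c(q)$ for all $0\le\rho'<\rho$, and hence $f_q(\rho)\le c(q)$.
- **(b)** At the end, the approvers of each $q\notin W$ together hold strictly less than $c(q)$.

**Sequential Phragmén.** We use the standard continuous description. Voters start with no money and earn it at unit rate. As soon as the approvers of an unselected project together hold its cost, they spend all their money to buy it. The rule stops when such a purchase would take the total cost above $b$, or when no unselected project has an approver.

**Corollary 2** ([1]). *MES with cardinality satisfaction and sequential Phragmén both satisfy $\mu$-PJR-x for every DNS function $\mu$.*

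*Proof.* We apply Theorem 1 to the payments made by the rule. They satisfy C1–C4 whenever $B$ is at least the total money handed out.

In a round of MES with cardinality satisfaction, the approvers of $q\notin W$ pay at most $\sum_{i\in N_q}\min\{b_i,\rho\}=f_q(\rho)\le c(q)$, by (a). This is C6. The finitely many inequalities in (b) are strict, so C5 holds for some $B>b$.

Under Phragmén, the approvers of $q\notin W$ never hold more than $c(q)$ together. This gives both C5 and C6, with $B$ the total money earned. If the rule stops because a project $q$ does not fit, then $B\ge c(W)+c(q)>b$. Otherwise no unselected project has an approver, and $B$ can be increased freely. ∎

**Maximin support.** Corollary 4.7 of [1] makes the same claim for the maximin support method, defined there as follows. Let $L(X)$ be the least possible maximum load on a voter when the cost of each project in $X$ is divided among its approvers. Starting from $W=\emptyset$, the rule repeatedly adds an unselected project $q$ minimizing $L(W\cup\{q\})$. It stops when a minimizer does not fit in the budget.

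**Proposition 3.** *The maximin support method violates PJR-x for cardinality satisfaction.*

*Proof.* Take three voters, $b=21$, and the following projects.

| project | $w$ | $z$ | $t_1$ | $t_2$ |
|---|---|---|---|---|
| cost | 10 | 5 | 7 | 7 |
| approvers | 1, 2, 3 | 3 | 1, 2 | 1, 2 |

The rule first selects $w$, since $10/3<7/2<5$. It then selects $z$: we have $L(\{w,z\})=5$, with voters 1 and 2 sharing $w$, whereas $L(\{w,t_j\})\ge17/3$. No further project fits, so $W=\{w,z\}$.

The group $S=\{1,2\}$ is cohesive for $T=\{t_1,t_2\}$, because $c(T)=14=\frac23\cdot21$. But $W_S=\{w\}$, so the required inequality $|W_S|+1>|T|$ fails. ∎

Theorem 1 is unaffected, because this outcome does not meet its hypothesis. If $B>21$, voters 1 and 2 start with more than $14$, while C5 and C6 allow them to keep at most $7$ and spend at most $7$.

## 5. The same argument gives the EJR-x theorem

An outcome $W$ satisfies *$\mu$-EJR-x* if every $T$-cohesive group contains a voter $i$ with
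$$\mu(A_i\cap W)+\mu(p)>\mu(T)\qquad\text{for all }p\in T\setminus W.$$

**Theorem 4** ([1, Theorem 3.5]). *If $\mu$ is DNS, then MES[$\mu$] satisfies $\mu$-EJR-x.*

We count the money of one voter instead of the whole group. The choice of voter follows [1, 3], and the two payment bounds below also appear in [1, 6].

*Proof.* Let $S$ be $T$-cohesive with $T\not\subseteq W$, and put $s=|S|$. As before, it suffices to treat a cheapest $p\in T\setminus W$. Scale $\mu$ so that $\mu(p)=c(p)$. This does not change the rule, and (1) holds.

Every member of $S$ starts with $b/n\ge c(p)/s$, and by (b) some member ends with less than $c(p)/s$. Let $i$ be a first member to fall below this amount. Consider any round up to and including the one in which this happens, and suppose it buys $w$ at price $\rho$. At the start of the round, every member of $S$ holds at least $c(p)/s$. We obtain two bounds.

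- Since $f_p(1/s)\ge c(p)$, fact (a) gives $\rho\le1/s$. So $i$ pays at most $\mu(w)/s$.
- If $w\in T$, then $i$ pays at most $c(w)/s$. For $c(w)\ge c(p)$, this follows from the first bound and (1). For $c(w)<c(p)$, the inequality $c(w)=f_w(\rho)\ge\min\{c(p),s\rho\mu(w)\}$ forces $\rho\mu(w)\le c(w)/s$.

Count the money of $i$ after these rounds, and multiply by $s$:
$$c(T)\le sb/n<c(p)+c(T\cap W)+\mu\big((A_i\cap W)\setminus T\big).$$
By (1), it follows that
$$\mu(T\setminus W)\le c(T\setminus W)<\mu(p)+\mu\big((A_i\cap W)\setminus T\big).$$
Adding $\mu(T\cap W)$ completes the proof. ∎

## References

[1] M. Brill, S. Forster, M. Lackner, J. Maly and J. Peters. Proportionality in approval-based participatory budgeting. *AAAI 2023*. Result numbers refer to the full version, arXiv:2302.03672.

[2] D. Peters and P. Skowron. Proportionality and the limits of welfarism. *ACM EC 2020*.

[3] D. Peters, G. Pierczyński and P. Skowron. Proportional participatory budgeting with additive utilities. *NeurIPS 2021*. arXiv:2008.13276.

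[4] M. Los, Z. Christoff and D. Grossi. Proportional budget allocations: Towards a systematization. *IJCAI 2022*, 398–404. arXiv:2203.12324.

[5] S. Rey, F. Schmidt and J. Maly. The (computational) social choice take on indivisible participatory budgeting. arXiv:2303.00621.

[6] P. Skowron. Robust proportionality axioms for additive utilities. arXiv:2610.15516, 2026.
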